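\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bH}{\mathbf H}\newcommand{\bP}{\mathbf P}\newcommand{\bC}{\mathbf C}
\newcommand{\bO}{\mathbf O}\newcommand{\bT}{\mathbf T}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\tO}{\widetilde O}
\newcommand{\three}[1]{[\![#1]\!]}

\title{Triangular towers are the only claw-free, claw-contractible-free graphs that fail to be $e$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlberg, Foley and van Willigenburg answered a question of Stanley by showing that the triangular tower graphs $TT_{n,n,n}$, $n\ge3$, are claw-free, do not contract to the claw, and are not $e$-positive. We show that towers are the only source of such examples. A connected graph that is claw-free and claw-contractible-free is $e$-positive unless it is a tower $TT_{a,b,c}$ with $a\le b\le c$ and $\gcd(a,b)\ge3$. For each such pair $(a,b)$, all but finitely many $c$ give a tower that is not $e$-positive. We also prove that every graph in this class is Schur-positive, although claw-free graphs in general are not.
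\end{abstract}

\section{Introduction}

Positivity questions have guided work on the chromatic symmetric function $X_G$ since Stanley defined it \cite{S95}. The Stanley--Stembridge conjecture \cite{S95,SS}, that claw-free incomparability graphs are $e$-positive, was reduced to unit interval graphs by Guay-Paquet \cite{GP} and proved by Hikita \cite{H}. Vailaya \cite{V} has extended this to proper circular arc graphs. On the other hand, the conjecture that all claw-free graphs are Schur-positive was disproved by Matherne and Morales \cite{MM} and by Prajapati \cite{P}, and infinite families of counterexamples followed \cite{WZZ}.

Stanley also raised the possibility that every graph not contractible to the claw is $e$-positive. Dahlberg, Foley and van Willigenburg \cite{DFvW} showed that this fails even for claw-free graphs, by means of the triangular towers $TT_{n,n,n}$. They conjectured that there is no claw-free example on 10 or 11 vertices, which Aliniaeifard and Li \cite{AL} confirmed by computer. In this paper we treat the whole class, for every number of vertices.

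\begin{theorem}\label{main}
Let $G$ be a connected graph that is claw-free and claw-contractible-free.
\begin{enumerate}
\item $G$ is $e$-positive unless $G=TT_{a,b,c}$ with $a\le b\le c$ and $\gcd(a,b)\ge3$.
\item If $k\ge3$ divides $a$ and $b$, then $TT_{a,b,c}$ is not $e$-positive whenever $k\mid c$ or $c\ge k(a+b)$.
\item $G$ is Schur-positive.
\end{enumerate}
\end{theorem}

Thus, for $a\le b$, the towers $TT_{a,b,c}$ with $c\ge b$ are all $e$-positive when $\gcd(a,b)\le2$, and only finitely many of them are otherwise. We do not determine which ones make up that finite set; see Remark~\ref{open}.

The paper is arranged as follows. Section~\ref{sec:back} collects definitions and known results. In Section~\ref{sec:other} we find the structure of the graphs in the class and show that those other than towers are $e$-positive. Section~\ref{sec:formula} gives a formula for towers, in the style of the composition method of Wang and Zhou \cite{WZ}, and reduces each coefficient to coefficients indexed by partitions with a large part. These are estimated in Section~\ref{sec:base}. Only one of them is negative for each $k\ge3$, and in Section~\ref{sec:end} we control its effect and prove Theorem~\ref{main}.

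\section{Background}\label{sec:back}

The \emph{chromatic symmetric function} of $G$ is $X_G=\sum_\kappa\prod_vx_{\kappa(v)}$, summed over proper colourings $\kappa$. We call $G$ \emph{$e$-positive} or \emph{Schur-positive} if $X_G$ is a nonnegative combination of elementary symmetric functions $e_\lambda$ or of Schur functions, respectively. The first property implies the second. A graph is \emph{claw-free} if it has no induced $K_{1,3}$, and \emph{claw-contractible-free} if no contraction of it is $K_{1,3}$, multiple edges being ignored. In a connected claw-contractible-free graph every three independent vertices form a cutset \cite{BV}, since otherwise we could contract the rest to a point.

The \emph{triangular tower} $TT_{a,b,c}$ consists of three disjoint paths, its \emph{strands}, on $a,b,c\ge1$ vertices, with the three first vertices joined in a triangle and likewise the three last vertices. For $a,b,c\ge2$ it is claw-free and claw-contractible-free \cite{DFvW}. We write $X_{a,b,c}$ for its chromatic symmetric function, and $[Q]$ for $1$ or $0$ according as a statement $Q$ is true or false.

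\begin{lemma}\label{known}
\begin{enumerate}
\item \cite[Exercise 7.47]{EC2} A graph without three independent vertices is $e$-positive.
\item \cite{V} Every proper circular arc graph is $e$-positive.
\end{enumerate}
\end{lemma}

We use the standard fact that $G$ is a proper circular arc graph if its vertices can be placed on a circle so that two are adjacent exactly when they lie in a common member of some family of arcs.

Put $w_k=(k-1)e_k$, and for $k\ge2$ put $\kappa_k=k/(k-1)$. With $E(t)=\prod_i(1+x_it)$, define
\[F(t)=E(t)-tE'(t)=1-\sum_{k\ge2}w_kt^k,\qquad \sum_m\bH_mt^m=1/F(t).\]
By \cite[Propositions 5.3 and 5.4]{S95}, the path and the cycle on $n\ge1$ vertices have chromatic symmetric functions
\[\bP_n=\sum_{k\ge1}ke_k\bH_{n-k}=\sum_{k\ge0}e_k\bH_{n-k},\qquad \bC_n=\sum_kkw_k\bH_{n-k}.\]
We also need the triple deletion identities of Orellana and Scott \cite{OS}:
\begin{align}
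X_{G+uv+uw+vw}&=X_{G+uv+uw}+X_{G+uv+vw}-X_{G+uv},\label{tri}\\
X_{G+vu+vw}-X_{G+vu}&=X_{G+wu+vw}-X_{G+wu}.\label{slide}
\end{align}
They hold colouring by colouring, so loops and multiple edges are allowed. The next lemma replaces a cycle by cliques; compare the treatment of cycles in \cite{GS,TV}.

\begin{lemma}\label{ear}
Let an edge $uv$ of $G$ lie on an $m$-cycle whose other vertices have degree two. Let $G_k$ be obtained by replacing this cycle with a $k$-clique containing $u$ and $v$. Then $X_G=\sum_{k=2}^m\bH_{m-k}X_{G_k}/(k-2)!$.
\end{lemma}
\begin{proof}
Put $U_i=x_it/(1+x_it)$. By inclusion--exclusion on edges, proper colourings of paths with given end colours $i\ne j$ have generating function
\[\frac{U_iU_j}{1-\sum_lU_l}=\frac{x_ix_jt^2\prod_{l\ne i,j}(1+x_lt)}{F(t)}.\]
The coefficient of $t^k$ in the last numerator, multiplied by $(k-2)!$, counts colourings of a $k$-clique in which $u,v$ have colours $i,j$.
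\end{proof}

\section{The graphs that are not towers}\label{sec:other}

In this section $G$ is connected, claw-free and claw-contractible-free, and has three independent vertices. Since $G$ is claw-free, each minimal cutset leaves exactly two components, and each of its vertices has a nonempty clique of neighbours in both. A vertex is \emph{simplicial} if its neighbours form a clique.

\begin{lemma}\label{pair}
A connected graph $I$ in which every two nonadjacent vertices form a cutset is complete or a cycle. The same holds if these pairs are only assumed to be cutsets of a connected graph $Q$, where $Q$ consists of $I$ and simplicial vertices that each have at least two neighbours in $I$.
\end{lemma}
\begin{proof}
The graph $I$ has no cut vertex, as we see by deleting a non-cut vertex from each of two end blocks. Let $x,y$ be nonadjacent, and take $a,b$ in different components of $I-\{x,y\}$. Every component of $I-\{a,b\}$ has neighbours of both $a$ and $b$, so it contains $x$ or $y$. Hence $\{a,b\}$ separates $x$ from $y$. As $a,b$ were arbitrary, $I-\{x,y\}$ has just two components, and each induces a path with $x$ and $y$. For the second claim, each extra vertex keeps a neighbour when a nonadjacent pair is deleted, so the pair is also a cutset of $I$.
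\end{proof}

\begin{lemma}\label{cut1}
If $G$ has a cut vertex, then $G$ is $e$-positive.
\end{lemma}
\begin{proof}
Each cut vertex lies in two blocks and is simplicial in both. Non-cut vertices from three different blocks would be independent and would not form a cutset. So the blocks form a chain whose inner members are single edges. Let $Q$ be an end block with cut vertex $v$. Two nonadjacent vertices of $Q-v$ form a cutset together with a non-cut vertex of the other end block, so they form a cutset of $Q$. By Lemma~\ref{pair}, $Q-v$ is complete, or is a cycle in which $v$ is joined to the ends of one edge. Lemma~\ref{ear} replaces such cycles by cliques. What remains is two cliques joined through a path, which is a proper circular arc graph.
\end{proof}

\begin{lemma}\label{cut2}
If $G$ is $2$-connected and has an independent cutset $\{x,y\}$, then $G$ is $e$-positive or a tower.
\end{lemma}
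\begin{proof}
Each side of the cutset, taken with $x$ and $y$, is a chain of blocks from $x$ to $y$. So $G$ is a cyclic chain of blocks $Q$, each meeting the others in two vertices $u,v$ that are simplicial in $Q$. Let $I=Q-\{u,v\}$.

Call $Q$ \emph{linear} if it is complete, or if $I$ is complete and $u,v$ are nonadjacent. In the second case $I$ cannot contain both a common neighbour and a common non-neighbour of $u$ and $v$, as this gives a claw. We may then order $Q$ from $u$ to $v$ so that its maximal cliques are intervals. Hence if all blocks are linear, $G$ is a proper circular arc graph.

Suppose $Q$ is not linear, and let $o\notin Q$. Every component of $G-I-o$ contains $u$ or $v$. Any two nonadjacent vertices of $I$ form a cutset with $o$, and so form a cutset of $Q$. By Lemma~\ref{pair}, $I$ is complete or a cycle of length at least four.

If $u,v$ are nonadjacent, then $I$ is such a cycle, and $u,v$ are joined to the ends of two edges of it. These edges are distinct because $G$ is claw-free. We can delete two nonadjacent vertices of $I$ so that one remaining arc has a neighbour of $u$ and the other has a neighbour of $v$. Thus every $o\notin Q$ separates $u$ from $v$ in $G-I$. So $G-I$ is a path and $G$ is a tower.

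If $u,v$ are adjacent, then they have the same neighbours in $I$, and some $z\in I$ is adjacent to neither. Any two nonadjacent vertices of $G-I$ form a cutset with $z$, and so form a cutset of $G-I$. Since $G-I$ contains $x$ and $y$, it is a cycle by Lemma~\ref{pair}. We apply Lemma~\ref{ear} to this cycle, and to $I$ if it is a cycle. The resulting graphs are covered by two cliques, so Lemma~\ref{known}(1) applies.
\end{proof}

\begin{lemma}\label{cut3}
If every independent triple of $G$ is a minimal cutset, then $G$ is $e$-positive.
\end{lemma}
\begin{proof}
Let $S=\{x,y,z\}$ be independent, with sides $A$ and $B$. We first show that both sides are cliques. Suppose $b,b'\in B$ are nonadjacent. For $a\in A$, both components of $G-\{a,b,b'\}$ meet $S$, so one vertex $s(a)\in S$ is separated from the other two.

If $s(a)=x$ for all $a$, then $A\cup\{x,y\}$ and $A\cup\{x,z\}$ induce paths, and their last vertex in $A$ is the centre of a claw. Otherwise $s$ takes two values, say $x$ and $y$. Then $x,y,z$ lie in three different components of the graph induced on $(B\cup S)-\{b,b'\}$. Both $b$ and $b'$ have neighbours in the first two, and one of them has a neighbour in the third. This is again a claw.

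No vertex is adjacent to all of $S$. So at most one vertex of $S$ is adjacent to all of $A$, and at most one to all of $B$. We may therefore assume that $z$ has non-neighbours $a\in A$ and $b\in B$. Put $A'=A-a$ and $B'=B-b$. The sides of the cutset $\{z,a,b\}$ are also cliques, so we may take them to be $A'\cup\{y\}$ and $B'\cup\{x\}$. Then $xa$ and $yb$ are edges. So are $ya$ and $xb$, since otherwise a neighbour of $z$ is the centre of a claw. A non-neighbour of $z$ in $A'$ would, by the same argument, be the only neighbour in $A$ of $x$ or of $y$, which is impossible. So $z$ is adjacent to all of $A'$, and likewise to all of $B'$.

Thus $G$ is a $5$-cycle of cliques $\{a,y\},A',\{z\},B',\{x,b\}$, except that the first and last are joined only by a perfect matching. Let $G_0$ and $G_1$ have none and all of the four edges between these two cliques. We now average, as in \cite{GP}. Fix the two colour sets on these cliques. If they are disjoint, they can be assigned in four ways in each of $G_0,G,G_1$. Otherwise the numbers are $4,2,0$. So $X_G=\frac12(X_{G_0}+X_{G_1})$, and $G_0,G_1$ are proper circular arc graphs.
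\end{proof}

\begin{theorem}\label{nontower}
A connected claw-free, claw-contractible-free graph that is not a triangular tower is $e$-positive.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{known}, \ref{cut1}, \ref{cut2} and~\ref{cut3}.
\end{proof}

\section{A formula for triangular towers}\label{sec:formula}

Let $n=a+b+c$. We view a composition $I=(i_1,i_2,\ldots)$ as a tiling of the cells $1,\ldots,|I|$ and call its parts \emph{tiles}. Juxtaposition denotes concatenation. Put $w_I=\prod_jw_{i_j}$ and $\pi_I=i_1e_{i_1}w_{i_2}w_{i_3}\cdots$.

Let $O_I(x)$ be the number of pairs of cells $y<z$ that lie in a common tile and have $y\le x$. Put $\tO_I(x)=O_I(x-1)+2O_I(x)+O_I(x+1)$. Let $f_K=2K(K-1)$, and let $f_I=4O_I(|I|)$ be the sum of $f_K$ over the tiles of $I$. A tile $K\ge2$ preceded by $x-y$ cells contributes to $\tO_I(x)$ the amount
\[\iota_K(y)=\begin{cases}0&y<0,\\ 2y(2K-1-y)-1+K[y=0]&0\le y<K,\\ f_K&y\ge K.\end{cases}\]
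Finally, put $Y_I(x_1,x_2,x_3)=\tO_I(x_1)+\tO_I(x_2)+\tO_I(x_3)-f_I+1$.

\begin{lemma}\label{formula}
We have $X_{a,b,c}=\sum_{|I|=n}\pi_IY_I(a,b,c)-4\bC_n$.
\end{lemma}
\begin{proof}
Put $\bO(x)=\sum_I\pi_IO_I(x)$ and $\bT(x)=\bO(x)-\bO(x-1)$. The difference $O_I(x)-O_I(x-1)$ counts the cells after $x$ in its tile, so
\begin{equation}\label{tad}
\bT(1)=\bC_n,\qquad \bT(x)-\bT(x+1)=\bP_n-\bP_x\bC_{n-x}\quad(1\le x<n).
\end{equation}
By \eqref{slide}, the cycle of length $n-x+1$ with a pendant path of $x-1$ further vertices obeys the same recurrence. So its chromatic symmetric function is $\bT(x)$, a formula due to Wang and Zhou \cite{WZ}.

Let $\Theta(p,q,r)$ be the chromatic symmetric function of two vertices joined by paths of $p,q,r$ edges, where $p+q+r=n+1$ and at most one of $p,q,r$ is zero. By \eqref{slide}, $\Theta(p,q,r)-\Theta(p+1,q-1,r)=\bT(q)-\bT(p+1)$ for $q,r\ge1$. Also $\Theta(0,1,n)=0$, because of the loop. Hence
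\[\Theta(p,q,r)=\bO(p)+\bO(q)+\bO(r)-\bO(n)-\bC_n.\]
Applying \eqref{tri} to both triangles gives
\begin{align*}
X_{a,b,c}={}&\Theta(a-1,b+1,c+1)+\Theta(a+1,b-1,c+1)+2\Theta(a,b,c+1)\\&-4\bT(c+1)+\bP_c\bC_{n-c},
\end{align*}
and \eqref{tad} with $x=c$ finishes the proof.
\end{proof}

We normalize coefficients by letting $\Xi(a,b,c;\lambda)$ be the coefficient of $e_\lambda$ in $X_{a,b,c}$ divided by $\prod_{\lambda_i>1}(\lambda_i-1)$. If $\lambda$ has no part $1$, Lemma~\ref{formula} says that this is the sum of $\kappa_{i_1}(Y_I(a,b,c)-4i_1+4)$ over the distinct orderings $I$ of $\lambda$.

\begin{lemma}\label{values}
For $k\ge 2$ and $0<d<k$ put $v_d=4d(k-d)-3k+2$, so that $k-2\le v_d\le(k-1)(k-2)$.
\begin{enumerate}
\item If $\lambda=(k^r)$ and $a,b,c\le k$, then $\Xi(a,b,c;\lambda)$ equals $-\kappa_k(k-2)$ when $a=b=c=k$. It equals $\kappa_kv_d$ when the strands have lengths $k,d,k-d$, and it is nonnegative otherwise.
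\item For $k\ge3$ put $W_d=\Xi(k,k,d;(k,k,d))$. Then $\kappa_k(k-2)\le W_d<2k\kappa_k(k-2)$ for $2\le d<k$, and $W_{k+1}<k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the value is $\kappa_k\bigl(2-4k+\sum_{x=a,b,c}(2x(k-x)+k[x=k])\bigr)$, and $x(k-x)\ge k-1$ for $0<x<k$. In (2), summing over the three orderings gives
\[W_d=\kappa_k(2v_d+2d)+\kappa_d(k+2-4d)\quad(d<k),\qquad W_{k+1}=k+1-\tfrac2k-\tfrac2{k-1}.\]
For the lower bound, $W_{k-1}=(k^2-3)/(k-1)$, while for $d\le k-2$ we have $v_d\ge5k-14$ and $\kappa_d(k+2-4d)\ge-2(3k-10)$. The upper bound follows from $\kappa_k\le\kappa_d\le2\kappa_k$, used according to the sign of $k+2-4d$.
\end{proof}

A \emph{state} for $(a,b,c;\lambda)$ is a triple $(A,B,C)$ of compositions, formed from some of the parts $\ge2$ of $\lambda$, whose \emph{rooms} $a-|A|$, $b-|B|$, $c-|C|$ are positive. The unused parts form its \emph{remainder} $\mu$. The state is \emph{terminal} if every room is at most $\mu_1$ and, for each nonempty one of $A,B,C$, its last tile plus its room exceeds $\mu_1$.

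\begin{lemma}\label{terminal}
$\Xi(a,b,c;\lambda)$ is the sum of $\Xi(a-|A|,b-|B|,c-|C|;\mu)$ over all terminal states.
\end{lemma}
\begin{proof}
We may work in $\lambda_1$ variables. Then $X_{a,b,c}$ is linear in the entries of $M^{c-1}$, where $M_{ij}=x_j[i\ne j]$, and $\det(1-tM)=F(t)$. If $c>\lambda_1$, the Cayley--Hamilton theorem gives $X_{a,b,c}=\sum_kw_kX_{a,b,c-k}$. So $\Xi(a,b,c;\lambda)=\sum_k\Xi(a,b,c-k;\lambda\setminus k)$, over the distinct parts $k\ge2$ of $\lambda$.

Apply this repeatedly, always to the first strand whose room exceeds every unused part. The process stops only at terminal states. Each terminal state is reached exactly once: until it is reached, some unfinished strand is eligible and no finished strand is.
\end{proof}

Next we move the first tile of $I$, which has a special weight, out of the way of two strands. For $k\ge2$ and $1\le\theta\le k$ define
\[\sigma_k(\theta)=\frac{2(2\theta-k-1)+k[\theta=1]-k[\theta=k]}{k-1}.\]
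Thus $\sigma_k(k)=-\sigma_k(1)=\frac{k-2}{k-1}$, and $\sigma_k(\theta)\le0$ for $\theta\le2$. Let $\bC^k_m$ be $\bC_m$ for $m>0$, $k$ for $m=0$, and $0$ for $m<0$. Put
\begin{align*}
\bS(x)&=\sum_{k\ge2}\sum_{\theta=1}^k\sigma_k(\theta)\,w_k\bH_{x-\theta}\bC^k_{n-x-k+\theta},\\
Y_{j,I}&=\tO_{Ij}(a-1)+\tO_{Ij}(b-1)+\tO_{jI}(c)-f_{jI}+1.
\end{align*}
Note that $Y_{j,I}=Y_I(a-1,b-1,c-j)$ when $j\le c$ and $j+|I|=n$.

\begin{lemma}\label{move}
We have $X_{a,b,c}=\sum_{j+|I|=n}je_jw_IY_{j,I}-\bS(a)-\bS(b)$.
\end{lemma}
\begin{proof}
Put $\bO'(x)=\sum je_jw_IO_{Ij}(x)$ and $\bR(x)=\sum_{1\le\theta\le k}(k-\theta)e_k\bH_{x-\theta}\bC^k_{n-x-k+\theta}$. We claim that $\bO(x)=\bO'(x-1)+\bR(x)$ for $0\le x\le n$. Both sides are $0$ at $x=0$ and $\bC_n$ at $x=1$. With $\mathbf Z=\bH_{x-1}\sum_kke_k\bC^k_{n-x+1-k}$, the second differences of the three terms at $x$ are
\[\bP_x\bC_{n-x}-\bP_n,\qquad \mathbf Z-\bP_n,\qquad \bH_x\bC_{n-x}-\mathbf Z+(\bP_x-\bH_x)\bC_{n-x},\]
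and the claim follows.

Splitting at the tile that contains cell $x$ gives $\bC_n=\sum_{k,\theta}w_k\bH_{x-\theta}\bC^k_{n-x-k+\theta}$. The terms of $\bR(x+1)$ with $\theta=1$ sum to $\bH_x\bC_{n-x}=\sum_kw_k\bH_{x-k}\bC_{n-x}$. Hence $\bR(x-1)+2\bR(x)+\bR(x+1)-2\bC_n=-\bS(x)$. Now substitute in Lemma~\ref{formula} at $x=a$ and $x=b$.
\end{proof}

Our last tool rewrites sums of $Y_I$ in positive form. Define $h_K(y_1,y_2,y_3)=2K(K-2)-\sum_i\beta_K(y_i)$, where
\[\beta_K(y)=\begin{cases}2K(K-2)&y<0,\\ 2(K-1-y)^2-K[y=0]&0\le y<K,\\ 0&y\ge K.\end{cases}\]
Suppose that $2\le K\le L$, $\sum y_i=L+K-2$ and every $y_i<L$. If some $y_i<0$ then $h_K=0$, and this remains true if $y_3=L$. Otherwise the numbers $z_i=\max(K-1-y_i,0)$ satisfy $\sum z_i\le K-1$, and
\begin{equation}\label{hbound}
h_K=\begin{cases}K-2&\text{if some }y_i=0,\\ 2(K-1)^2-2-2\sum z_i^2\ \ge\ \max(4K-10,0)&\text{otherwise.}\end{cases}
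\end{equation}

Let $u(t)=4t$ for $t>0$, $u(0)=1$, and $u(t)=0$ for $t<0$. Put
\[D(p,p')=4pp'-2+\delta(p,p')+\delta(p',p),\qquad \delta(p,p')=[p\le0]\bigl(p'u(-p)+2-[p=0]\bigr).\]
The function $D$ is symmetric. For $p'\ge1$ it equals $4pp'-2$, $p'-1$ or $0$ according as $p$ is positive, zero or negative. Also $D(0,0)=D(0,-1)=0$, $D(0,-2)=-1$ and $D(-1,-1)=-2$. In particular $D(p,p')\ge0$ when $p+p'\ge-1$.

\begin{lemma}\label{three}
Fix a multiset of tiles with sizes in $[2,L]$ and total $m$. Let $x_1+x_2+x_3=L+m-2$, where $0\le x_1,x_2<L$ and $0\le x_3\le L$. Then
\begin{align*}
\sum_{(U,V)}Y_{ULV}(x_1,x_2,x_3)={}&2\sum_{(A_1,A_2,A_3,K)}h_K(x_1-|A_1|,x_2-|A_2|,x_3-|A_3|)\\
&+\sum_{i<l}\sum_{(U,V)}D(x_i-|U|,x_l-|V|)+[x_3=L]\sum_JJ_1.
\end{align*}
Here $U,V,A_i,J$ are compositions, $K$ is a tile, each index of summation uses exactly the given tiles, and $J_1$ is the first tile of $J$. If $x_3<L$, every term on the right is nonnegative.
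\end{lemma}
\begin{proof}
Write $\langle\cdot\rangle$ for the sum over $(U,V)$ and $\three{\cdot}$ for the sum over $(A_1,A_2,A_3,K)$. Both are unchanged by permuting the compositions. Put $\xi=|U|$, $\eta=|V|$, $\alpha=|A_1|$, $y_i=x_i-|A_i|$ and $t_i=\xi-x_i$. Taking $(U,V)$ to be $(A_1KA_2,A_3)$ or $(A_1,A_2KA_3)$ shows that, for any function $\gamma$,
\begin{equation}\label{TM}
\three{\gamma(\alpha+K)-\gamma(\alpha)}=\langle\gamma(\xi)-\gamma(0)\rangle,\qquad \three{K\gamma(\alpha)}=\langle\eta\,\gamma(\xi)\rangle.
\end{equation}
Separating $L$ from the tiles before and after it, the left side of the lemma is
\[\Bigl\langle\sum_i\iota_L(-t_i)-f_L+1\Bigr\rangle+\three{\,\textstyle\sum_i\iota_K(y_i)-2f_K}+[x_3=L]\sum_J(J_1-1).\]
Let $\phi(t)=[t>0](2t^2-6t+3)$. Then $2\beta_K(y)+\iota_K(y)-f_K=\phi(K-y)-\phi(-y)-Ku(-y)$ for all $y$. So \eqref{TM} gives
\begin{equation}\label{target}
\three{2h_K-\textstyle\sum_i\iota_K(y_i)+2f_K}=\Bigl\langle2\xi^2-4\xi\eta-6\eta+\sum_i\bigl(\eta u(t_i)-\phi(t_i)\bigr)\Bigr\rangle.
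\end{equation}
It remains to show that $\langle\sum_i\iota_L(-t_i)-f_L+1-\sum_{i<l}D\rangle$ equals \eqref{target} plus $[x_3=L]\sum_J1$. For $t\ge-L$,
\[\iota_L(-t)=-2t(2L-1+t)-1+[t=-L]+[t\ge0]\bigl(Lu(t)+2t^2-2t+[t>0]\bigr).\]
The term $[t=-L]$ supplies $[x_3=L]\sum_J1$. After averaging over the exchange of $U$ and $V$, the polynomial parts of the two sides both equal $\frac32(\xi-\eta)^2-\frac12m^2-3m$. Finally, for $t=t_i\ge0$ the two $\delta$ terms belonging to $x_i$ sum to $u(t)(L-2+t-\eta)+4-2[t=0]$. Subtracting this from $Lu(t)+2t^2-2t+[t>0]$ leaves $\eta u(t)-\phi(t)$, as required.
\end{proof}

\section{Partitions with a large part}\label{sec:base}

By Lemma~\ref{terminal}, the basic case is $a,b,c\le L$, where $L=\lambda_1$. For $3\le k<L$, consider the states with remainder $(L,k,k)$. Let $N_k$ count those with one room equal to $k$ and two larger rooms. Let $N'_k$ count those whose rooms are $k,k,L$ in some order.

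\begin{proposition}\label{base}
Suppose that $a,b,c\le L=\lambda_1$ and that the parts of $\lambda$ are not all equal. Then
\[\Xi(a,b,c;\lambda)\ge\sum_{3\le k<L}(k-2)(2\kappa_kN_k+N_k')\ge0.\]
\end{proposition}

If $\lambda$ has a part $1$, then $N_k=N'_k=0$. By Lemma~\ref{move} the coefficient is then zero or a sum of terms $Y_I(a-1,b-1,c-1)$, and this sum is nonnegative by Lemma~\ref{three}. So assume that all parts are at least $2$.

In this section only, order the strands so that $c\le a,b$. Put $q=L-1$, $s=L-c$, $s_a=L-a$ and $s_b=L-b$. Mark one copy of $L$. Let $J$ range over the orderings of the unmarked tiles, and let $m=|J|$. Counting terms with a marked $L$ multiplies $\Xi$ by the multiplicity of $L$, which is $1$ if some $N_k$ or $N'_k$ is nonzero. We bound this count below by a sum of credits minus a sum of debits.

\medskip\noindent\emph{Credits.}
For an unmarked tile $j$, let $Z_j$ be the sum of $Y_{j,I}$ over the orderings $I$ of the other tiles. The first sum in Lemma~\ref{move} contributes
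\[\kappa_L\sum_IY_I(a-1,b-1,c)+\sum_j(\kappa_j-\kappa_L)Z_j.\]
If $j\le c$, then Lemma~\ref{three} applies to $Z_j$.

If $j>c$, we claim that $Z_j\ge0$. Write $I=ULV$, and put $p=a-1-|U|$, $p'=b-1-|V|$ and $r=j-c$. Then $p+p'=L+r-2$, so $p,p'\ge0$. Reverse $I$ in the term $\tO_I(b-1)$, which does not change $Z_j$. The summand is then at least
\[\iota_L(p)+\iota_L(p')-f_L-2r(r-1)=h_L(p,p',L-r)\ge0.\]

Since $\kappa_j\ge\kappa_L$, we obtain the following credits.
\begin{itemize}
\item For each $(A,B,C,K)$, the amount $2\kappa_jh_K(a-1-|A|,b-1-|B|,c-|C|)$. Here $j$ is the first tile of $C$, or $j=L$ if $C$ is empty.
\item The terms $D$ and $J_1$ of Lemma~\ref{three} at $(a-1,b-1,c)$, multiplied by $\kappa_L$.
\end{itemize}

\noindent\emph{Debits.}
We describe $-\bS(a)$, which we call \emph{side $a$}. Side $b$ is the same with $J$ read backwards. Given $J$, let $T$ be the tile of $JL$ that contains cell $a$, say as its $\theta$-th cell, and put $o=T-\theta$. If $a\le m$, write $J=ATR$.

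The marked tile cannot lie in the factor $\bH$ of $\bS(a)$. When it lies in the factor $\bC$, each $J$ with $a\le m$ contributes
\begin{equation}\label{saw}
-\sigma_T(\theta)(L+|R|)=-\sigma_T(\theta)(o+s+s_b)-\sum_{K\in R}2K\sigma_T(\theta).
\end{equation}
When it is the tile $k$, each $J$ contributes $-\sum K\sigma_L(\theta_K)$. This sum is over the tiles $K$ of $JL$ up to and including $T$, and $a-\theta_K$ is the number of cells before $K$. With $\Gamma(t)=2t(q-t)$ we have
\[-qK\sigma_L(t)=\Gamma(t)-\Gamma(t-K)-2K(K-2)+LK\bigl([t=L]-[t=1]\bigr).\]
So this contribution telescopes to $g_a+\tau-\sum_{K\text{ before }T}2K(K-2)/q$, where
\[g_a=\frac{2a(s_a-1)+LJ_1[s_a=0]}q\ge0,\qquad \tau=2o+\frac{2o^2-2T(T-2)-LT[\theta=1]}q.\]
Note that $g_a=\kappa_L(J_1-2)$ if $a=L$, and that $\tau=(L-2)(T-2)/q$ if $\theta=1$.

If $a>m$, then $T=L$ and $\tau\ge-2(\theta-1)$. We pay for this with the credit $D(a-1-m,c)=D(\theta-1,c)$, and we do likewise on side $b$. The other terms $D$ involving the third strand are nonnegative and will not be used.

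For a tile $K$ of $J$, let $a-1-y_1$ and $b-1-y_2$ be the numbers of cells before and after it. Then $y_1+y_2=K-2+s$. Call $K$ \emph{central} if $y_1,y_2\ge0$. The tiles with $y_1<0$ are those of $R$, and side $b$ debits each of them $2K(K-2)/q$. (If such a tile contains the cell at which side $b$ stops, then $s=0$ and this debit is its $-\tau$.) Together with \eqref{saw}, each tile $K$ of $R$ carries the debit
\begin{equation}\label{debit}
2K\sigma_T(\theta)+2K(K-2)/q.
\end{equation}
Writing $R=BKC$, we assign \eqref{debit} to the \emph{class} $(A,B,C,\{T,K\})$.

There is one exception. If $b=L$, $B$ is empty, $o\le1$ and $K\le\theta$, then the second term of \eqref{debit} is \emph{deferred}. A deferred term is assigned to the tile $T$, which is central, unless $s=o=0$. If $s=o=0$, it is instead \emph{transferred} to the class $(A,C,\emptyset,\{T,K\})$. The symmetric rules apply to tiles with $y_2<0$.

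The class $(A,B,C,\{j,K\})$, where $j\le K$, receives the credit of $(A,B,jC,K)$.

\begin{lemma}\label{classes}
The credits of the classes, together with the terms $g_a$ and $g_b$, exceed the debits of the classes by at least $\sum_k(k-2)(2\kappa_kN_k+N'_k)$.
\end{lemma}
\begin{proof}
Fix a class with $j\le K$. We may assume $K\ge3$, since otherwise everything vanishes. Put $a'=a-|A|$, $b'=b-|B|$ and $c'=c-|C|$. By symmetry let $a'\le b'$. Since $c'\le L$, we have $a'+b'\ge j+K$. We measure in units of $2\kappa_j$, so the credit is
\[h=h_K(a'-1,\,b'-1,\,L+K-a'-b')\ge0.\]
For each $\theta\in\{a',b'\}$ the possible debits are
\begin{align*}
\Delta_K(\theta)&=(j-1)\sigma_K(\theta)+\frac{(j-1)(j-2)}q&&(1\le\theta\le K),\\
\Delta_j(\theta)&=\frac{K(j-1)}j\sigma_j(\theta)+\frac{K(j-1)(K-2)}{jq}&&(1\le\theta\le j<K).
\end{align*}
Their second terms are at most $j-2$ and $K-2$, respectively. Their first terms are at most $0$ if $\theta\le2$, at most $K-2$ if $\theta$ equals the subscript, and at most $2(K-3)$ otherwise.

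Transferred debits occur only when $(a',b')=(j,K)$. Each is at most $j-2$. There is one if $j<K$ and there are two if $j=K$. In this situation $c'=L$, so $a=b=c=L$. Hence neither $L-j$ nor $L-K$ equals $1$, since these are $|A|$ and $|B|$.

There are no debits unless $1\le a'\le K$. All bounds on $h$ below come from \eqref{hbound}.

\emph{Case 1: $b'>K$, and either $a'>j$ or $j=K$.} The only debit is $\Delta_K(a')$. If $a'=1$, it is at most $K-2=h$. The same holds if $(a',b')=(K,L)$, because its second term is deferred. Otherwise $h\ge4K-10\ge\max(3K-8,2K-4)$.

\emph{Case 2: $b'\le K$, and either $a'>j$ or $j=K$.} The debits are $\Delta_K(a')$ and $\Delta_K(b')$. Put $r=2K-a'-b'$, so that $r\le K-j$.
\begin{itemize}
\item If $r\ge2$, then $h\ge4r(K-1-r)-2\ge8j-10$, and the debits total at most $6j-8$.
\item If $r=1$, then $j\le K-2$, and the debits total at most $5j-7$. For $L>K$ we have $h\ge8K-20$. For $L=K$ a term is deferred, which leaves at most $4j-5\le4K-10\le h$.
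\item If $r=0$ and $j<K<L$, then the debits total at most $4(K-2)\le h$.
\item If $r=0$ and $j=K<L$, then $L\ge K+2$ and $h\ge8K-18$. With the transfers, the debits total at most $6(K-2)$.
\item If $r=0$ and $K=L$, then $a'=b'=L$. Here $j<L$, as the parts of $\lambda$ are not all equal, and both second terms are deferred. In absolute terms the debits exceed the credit by $(L-2)(4j/q-2\kappa_j)\le2\kappa_L(L-2)$. We pay this with $g_a$ and $g_b$ for the ordering $LjC$, read from the appropriate end.
\end{itemize}

\emph{Case 3: $a'\le j<K$.} The debits are $\Delta_K(a')$ and $\Delta_j(a')$. If $b'=K$, which forces $a'=j$, there are also $\Delta_K(K)$ and a transfer.
\begin{itemize}
\item If $a'=1$, then $\Delta_K(1)\le0$ and $\Delta_j(1)\le K-2=h$.
\item If $a'=2$, then $h\ge4K-10$. The debits total at most $2K-5$ if $j>2$, and at most $K-1$ if $j=2$.
\item If $3\le a'\le K-2$, then $h\ge4(a'-1)(K-a')-2\ge8K-26$, and the first term of $\Delta_K(a')$ is at most $2(K-5)$. The debits total at most $6K-21$ if $b'>K$, and at most $8K-29$ if $b'=K$.
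\item Let $a'=j=K-1\ge3$. If $b'=K$, then $L\ge K+2$ and $h\ge12K-34$, against debits of at most $8K-21$. If $K<b'<L$, then $h\ge8K-20$, against at most $5K-13$. If $K<b'=L$, then the second term of $\Delta_K(a')$ is deferred, which leaves at most $4K-10\le h$.
\end{itemize}

It remains to find the surplus. The states counted by $N_k$ and $N'_k$ are classes with $j=K=k<L$.

Consider a state counted by $N_k$. If $c'=k$, there is no debit and $h=k-2$. If $a'=k$, then $h\ge4(k-2)$ and the debit is at most $2(k-2)$. Either way at least $k-2$ units remain.

Now consider a state counted by $N'_k$. If $c'=L$, then $q\ge k+1$, and the number of units remaining is at least
\[8k-18-2(k-2)-\frac{4(k-1)(k-2)}{k+1}\ge k-2.\]
If $b'=L$, we use the term $g_b=\kappa_L(k-2)$ of the ordering $kAkC$, and we use $g_a$ likewise if $a'=L$. No term $g_a$ or $g_b$ has been used twice.
\end{proof}

It remains to treat the central tiles of each $J$. A central tile $T$ has the credit $2\kappa_Lh$, where $h=h_T(y_1,y_2,c)$. Its debit on side $a$ is $2T(T-2)/q$ if $y_1\ge T$. Otherwise $\theta=y_1+1$, and its debit on side $a$ is
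\[-\tau+\sigma_T(\theta)(o+s+s_b)+\varepsilon.\]
Here $\varepsilon=2K(K-2)/q$ is a deferred term. It is present only if $s_b=0$ and $o\le1$, and then $K\le\min(\theta,|R|)$. We also have the credit $\kappa_LD(a-1-\xi,b-1-m+\xi)$ for each $\xi$ that is the total of an initial segment of $J$, and the credit $\kappa_LJ_1$ if $s=0$.

\begin{lemma}\label{central}
For each $J$, these credits are at least these debits.
\end{lemma}
\begin{proof}
If $s\ge1$, all the terms $D$ are nonnegative. If $s=0$, there is at most one central tile, and the only nonzero terms $D$ are $-1,-2,-1$, at $\xi=L-1,L,L+1$. They are covered by $J_1\ge2$. If moreover the central tile has $T\ge3$, then $\kappa_L$ is left over when $y_1y_2=0$ and $2\kappa_L$ otherwise, and $h=4y_1y_2-4+T[y_1y_2=0]$. A central tile of size $2$ has no credit or debit, so let $T\ge3$.

\emph{Case 1: $y_1=0$.} (The case $y_2=0$ is symmetric.) Side $a$ gives a gain of
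\[(T-2)\Bigl(\frac{L-2}q+\frac{T-1+s+s_b}{T-1}\Bigr).\]
If $s\ge2$, the credit $2\kappa_L(T-2)$ covers the debit $2T(T-2)/q$ on side $b$.

If $s=1$, then $q$ times the balance is at least $(T-2)(3L-2-2T)\ge0$ when $s_a=1$. When $s_a=0$ it is at least $(T-2)(4L-3-2T)-2K(K-2)$ with $K\le\min(T,L-1)$. This is nonnegative both for $T<L$ and for $T=L$.

If $s=0$, then $T\le L-1$, since the $L-T+1$ cells after $T$ must be tiled. The credit is at least $\kappa_L(2T-7)$. Side $b$ has $o=1$, so a deferred tile has size at most $T-1$. Hence $q$ times the balance is at least
\[L(2T-7)+(T-2)(2L-3)+6-2T(T-2)-2(T-1)(T-3)\ge2T-5>0.\]

\emph{Case 2: $y_1,y_2\ge1$.} We show that half of the credits pay for side $a$. If $y_1\ge T$, then $\kappa_Lh\ge\kappa_L(4T-10)\ge2T(T-2)/q$. Otherwise put $p=y_1$ and $\sigma=\max(\sigma_T(\theta),0)<2$. Then $T=p+o+1$, and with $z_i$ as in \eqref{hbound} we have
\[\kappa_Lh+\tau=h+2o-2(z_2^2+z_3^2)/q.\]
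If $s=0$, then $o\ge2$, $\varepsilon=0$, $z_2=p+1$ and $z_3=0$. The balance is at least $4p-3+(2-\sigma)o-2(p+1)^2/(p+2)$. This is positive, since $\sigma=0$ when $p=1$.

Now let $s\ge1$, and put $t=c-o=s_b+|R|$. Then $q=o+s+t-1$, $z_2=\max(p+1-s,0)$ and $z_3=\max(p-t,0)$, and $z_2+z_3\le p$. Also $h=4op-2+2Q$, where $Q=p^2-z_2^2-z_3^2\ge0$.

If $s>p+2$, the cut just before $T$ provides $\frac12D(p,s-p-2)\ge2\sigma(s-p-2)$. So we may replace $s$ and $s_b$ in the debit by $\hat s=\min(s,p+2)$ and $\hat s_b=\min(s_b,p+2)$. Since $2o\ge\sigma o$, it suffices to prove that
\begin{equation}\label{need}
N:=4op-2+2Q-2(z_2^2+z_3^2)/q\ \ge\ \sigma\hat s+\max(\sigma\hat s_b,\varepsilon).
\end{equation}
Here $s_b\le\min(s,t)$, and a deferred term has $\varepsilon\le2(K-2)$ with $K\le\min(p+1,t)$.

Suppose $o\ge1$. Then $\sigma\le2\frac{p-1}{p+1}$ and $N\ge2p-\frac2{p+1}+2Q$. If $s=1$, the right side of \eqref{need} is at most $\sigma+2(p-1)\le2p-\frac4{p+1}$. If $s\ge2$, then $\sigma\hat s\le2p-\frac4{p+1}$, and $2Q\ge2\min(t,p)$ covers the rest.

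Suppose $o=0$. Then $s\ge2$, $t\ge1$ and $\sigma=(p-1)/p$, and $z_2,z_3\le p-1$. Both sides of \eqref{need} vanish for $p=1$, so let $p\ge2$.
\begin{itemize}
\item If $z_2+z_3=p$, then $s+t=p+1=L$ and $Q\ge2(p-1)$, so $N\ge2p-2-4/p$. The right side is at most $\max(p-1/p,\,2p-4)$, which suffices for $p\ge3$. The value $p=2$ forces $\lambda=(3,3)$, which is excluded.
\item If $z_2+z_3=p-1$, then $q\ge p+1$ and $N\ge2(p-1)\frac{p+3}{p+1}$. We have $\hat s+\hat s_b\le p+3$, and $s+K\le p+3$ if there is a deferred term. So the right side is at most $\max(\sigma(p+3),\,2\sigma+2p-2)\le N$.
\item If $z_2+z_3\le p-2$, then $N\ge6(p-1)$ and the right side is at most $4(p-1)$.\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{classes} and~\ref{central} account for every debit, so Proposition~\ref{base} is proved.

\section{Positivity of triangular towers}\label{sec:end}

By Lemma~\ref{values} and Proposition~\ref{base}, the only negative terms in Lemma~\ref{terminal} come from states with rooms $(k,k,k)$ and remainder $(k,k,k)$, for some $k\ge3$. We call these \emph{$k$-bad}. Each contributes $-\kappa_k(k-2)$.

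\begin{lemma}\label{positive}
Let $a\le b\le c$. If $\Xi(a,b,c;\lambda)<0$, then some $k\ge3$ that divides both $a$ and $b$ occurs at least three times in $\lambda$.
\end{lemma}
\begin{proof}
Suppose that $k\ge3$ does not divide both $a$ and $b$. We cancel the $k$-bad states by exchanging tails, in the spirit of the Lindstr\"om--Gessel--Viennot involution. Fix one of the first two strands whose length $x$ is not divisible by $k$. We alter only this strand and the third.

Given a $k$-bad state, consider the two compositions on these strands. Let $p$ be the least total of a final segment of either one that is not divisible by $k$. It exists, and $p\le x-k\le c-k$. Write the two compositions as
\[U=U_1U_2,\qquad V=V_1\,j\,V_2,\qquad\text{where }|U_2|=p\text{ and }|V_2|<p\le|V_2|+j.\]
Put $d=p-|V_2|$, so that $k\nmid d$. If both compositions have a final segment of total $p$, then $d=j$ and either could be $U$. In that case make one choice with $d<k$ if possible, and otherwise use both choices, each with weight $\frac12$.

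\emph{(i) $d<k$ and $U_2\ne(d)$.} Replace $(U,V)$ by $(U_1V_2k,\ V_1jU_2)$. The rooms become $d$ and $k-d$, and the remainder becomes $(k,k)$. The last tile of $U_2$ exceeds $d$, so this state is terminal. It contributes $\kappa_kv_d\ge\kappa_k(k-2)$. In the new pair, $p$ is the least total of a final segment that is not divisible by $k$, and it occurs only in $V_1jU_2$, because $|V_2|+k>p$. So the original state can be recovered.

\emph{(ii) $d<k$ and $U_2=(d)$.} Replace $U$ by $U_1k$. This gives a terminal state with rooms $k,k,d$ and remainder $(k,k,d)$. It determines the original state and contributes $W_d\ge\kappa_k(k-2)$.

\emph{(iii) $d>k$.} Replace $(U,V)$ by $(U_1V_2k,\ V_1U_2)$. The rooms are now $k$, $d$ and $k+j-d$, all at most $j$, and the remainder is $(j,k,k)$. Return final tiles to the remainder for as long as the rooms stay at most $j$. This gives a terminal state whose remainder has $j$ as its unique largest part. In Proposition~\ref{base} for that terminal state, our state is counted by $N_k$ if $d<j$ and by $N'_k$ if $d=j$.

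The original state can be recovered once we know which strand carried $U$. So a state counted by $N_k$ arises at most twice, and it is worth $2\kappa_k(k-2)$. A state counted by $N'_k$ arises at most once, with weight $\frac12$, and it is worth $k-2\ge\frac12\kappa_k(k-2)$.

The contributions used for different cases and different $k$ are distinct. So if the sum in Lemma~\ref{terminal} is negative, there is a $k$-bad state with $k$ dividing $a$ and $b$.
\end{proof}

\begin{lemma}\label{negative}
Let $k\ge3$ divide $a$ and $b$. If $k\mid c$ or $c\ge k(a+b)$, then $TT_{a,b,c}$ is not $e$-positive.
\end{lemma}
\begin{proof}
If $k\mid c$, then $\lambda=(k^{n/k})$ has a single terminal state, which is $k$-bad. Hence
\begin{equation}\label{rect}
\text{the coefficient of $e_k^{n/k}$ in $X_{a,b,c}$ is }-k(k-2)(k-1)^{n/k-1}.
\end{equation}
Otherwise write $c=\gamma k+j$ with $2\le j\le k+1$ and $j\ne k$, and write $a+b=\alpha k$. Let $\lambda$ consist of one part $j$ and $\alpha+\gamma$ parts $k$. One terminal state has $j$ in its remainder, and it contributes $W_j$. There are $\alpha-2$ terminal states with $j$ in the first or second strand, each contributing at most $\kappa_k(k-1)(k-2)$. There are $\gamma$ terminal states with $j$ in the third strand, and all are $k$-bad. So
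\begin{equation}\label{line}
\Xi(a,b,c;\lambda)\le W_j+\kappa_k(k-2)\bigl((\alpha-2)(k-1)-\gamma\bigr),
\end{equation}
with equality if $\alpha=2$. If $c\ge k(a+b)$, then $\gamma\ge\alpha k$ for $j<k$ and $\gamma\ge\alpha k-1$ for $j=k+1$. In both cases \eqref{line} is negative by Lemma~\ref{values}(2).
\end{proof}

\begin{lemma}\label{schur}
Every triangular tower is Schur-positive.
\end{lemma}
\begin{proof}
Let $(A,B,C)$ be $k$-bad for $\lambda$. The same triple is terminal for the partition obtained by replacing one $k$ with $k-1$ and $1$, and its remainder is then $(k,k,k-1,1)$. By Lemma~\ref{move} it contributes the sum of $Y_I(k-1,k-1,k-1)$ over the three orderings $I$ of $(k,k,k-1)$. This sum is $2(4k-6)+(6-5k)=3(k-2)$. The two corresponding terms of $X_{a,b,c}$ add up to
\[(k-2)\,w_Aw_Bw_C\,w_k^2\,\bigl(3(k-2)e_{k-1}e_1-ke_k\bigr).\]
This is Schur-positive, because $e_{k-1}e_1-e_k$ is a Schur function and $3(k-2)\ge k$. All other terms are $e$-positive.
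\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Theorem~\ref{nontower} and Lemma~\ref{positive}. Part (2) is Lemma~\ref{negative}. Part (3) follows from Theorem~\ref{nontower} and Lemma~\ref{schur}.
\end{proof}

\begin{remark}
Equation \eqref{rect} explains the terms $-1944e_{(4^6)}$ in $X_{8,8,8}$ and $-768e_{(3^9)}$ in $X_{9,9,9}$ that were found by computer in \cite{DFvW}. We also recover the result of \cite{AL} without a computer. On 10 or 11 vertices, Theorem~\ref{main} leaves only $TT_{3,3,4}$ and $TT_{3,3,5}$. A partition with a part $1$ has no bad states, so Lemma~\ref{positive} leaves only the coefficient of $e_{(3,3,3,2)}$ in $X_{3,3,5}$. This is $12$ by \eqref{line}.
\end{remark}

\begin{remark}\label{open}
For each pair $a\le b$ with $\gcd(a,b)\ge3$, finitely many values of $c$ are not decided by Theorem~\ref{main}, and both outcomes occur among them. For instance $TT_{3,3,5}$ is $e$-positive, while \eqref{line} shows that $X_{3,3,11}$ has the term $-48e_{(3^5,2)}$. Lemma~\ref{positive} restricts where a negative coefficient can lie, but the exact list of these values of $c$ remains open.
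\end{remark}

\end{document}
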